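\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{{\bf The modular isomorphism problem for $p$-groups without reflections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq 5$. Suppose that a finite $p$-group $G$ has an abelian normal
subgroup $N$ such that $[N,g]$ is non-cyclic for every $g\notin N$
centralizing $\Omega_1(N)$. We prove that $G$ is determined by its group
algebra over any field of characteristic $p$. There is no restriction on the
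exponent, the class or the quotient $G/N$.
\end{abstract}

{\bf Le probl\`eme d'isomorphisme modulaire pour les $p$-groupes sans
r\'eflexions}

\medskip
{\bf R\'esum\'e}
Soit $p\geq 5$. Un $p$-groupe fini qui poss\`ede un sous-groupe ab\'elien
distingu\'e contenant toutes ses r\'eflexions est d\'etermin\'e par son
alg\`ebre de groupe sur tout corps de caract\'eristique $p$.

\medskip
{\bf Version fran\c caise abr\'eg\'ee}

Le probl\`eme d'isomorphisme modulaire demande si l'alg\`ebre d'un $p$-groupe
fini en caract\'eristique $p$ d\'etermine ce groupe. La r\'eponse est
n\'egative pour $p=2$. Nous donnons une r\'eponse positive partielle pour
$p\geq 5$. Le premier r\'esultat concerne les extensions \`a noyau ab\'elien,
tordues par des unit\'es de l'alg\`ebre du noyau (d\'efinition
\ref{def:twist}).

\medskip\noindent
{\bf Th\'eor\`eme A}\ \ {\em Deux extensions tordues l'une de l'autre sont des
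groupes isomorphes.}

\medskip
Soit $N$ un sous-groupe ab\'elien distingu\'e d'un $p$-groupe fini $G$, avec
$p\geq 5$. Appelons r\'eflexion tout $g\in G$ qui centralise $\Omega_1(N)$ et
pour lequel $[N,g]$ est cyclique. Notons $M$ le sous-groupe engendr\'e par les
r\'eflexions, et $F$ un corps de caract\'eristique $p$.

\medskip\noindent
{\bf Th\'eor\`eme B}\ \ {\em Si $FG\cong FH$, il existe un sous-groupe
distingu\'e $M'$ de $H$ tel que $H/M'\cong G/M$ et $\Fpb M'\cong\Fpb M$.}

\medskip\noindent
{\bf Th\'eor\`eme C}\ \ {\em Si $M=N$ et $FG\cong FH$, alors $G\cong H$.}

\section{Introduction}

The modular isomorphism problem, which dates from the 1950s, asks whether
\begin{equation}
\label{eq:mip}
FG\cong FH\quad\Longrightarrow\quad G\cong H .
\end{equation}
Here $G$ and $H$ are finite $p$-groups, $F$ is a field of characteristic $p$,
and the first isomorphism is one of $F$-algebras. Over the $p$-adic integers
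$\Z_p$ the implication is a theorem of Roggenkamp and Scott \cite{RS}. Over
$\Fp$ it is known for abelian groups \cite{De}, metacyclic groups
\cite{Ba1,Sa2}, elementary abelian-by-cyclic groups \cite{Ba2}, groups of class
two with elementary abelian derived subgroup \cite{Sa1}, and further families
surveyed in \cite{Ma}. Garc\'{\i}a-Lucas, Margolis and del R\'{\i}o \cite{GMR}
showed that it fails for $p=2$. For odd $p$ the problem is open. Tuzzolo
\cite{Tu} recently proved (\ref{eq:mip}) for groups of exponent $p$ and class
less than $p$.

In this Note we prove (\ref{eq:mip}), for $p\geq 5$ and every $F$, under a
condition on a single abelian normal subgroup $N$ of $G$. Write
$\Omega_j(N)=\{a\in N: a^{p^j}=1\}$ and $[a,g]=aga^{-1}g^{-1}$. The map
$a\mapsto[a,g]$ is an endomorphism of $N$, with image $[N,g]$. Call $g\in G$ a
{\em reflection} of $N$ if $g$ centralizes $\Omega_1(N)$ and $[N,g]$ is cyclic,
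possibly trivial. Our main result, Theorem C, states that (\ref{eq:mip}) holds
as soon as all reflections of $N$ lie in $N$. This covers groups of exponent
$p$ and arbitrary class, wreath products of an abelian $p$-group by an
arbitrary $p$-group, and congruence subgroups of $SL_n(\Z/p^{2r})$ for
$p\nmid n$. It falls short of a complete solution for odd $p$: the prime $3$ is
excluded, and in the presence of reflections we obtain only the reduction given
by Theorem B.

The idea is to compare the gradings that $G$ and $H$ define on their common
algebra. We match these gradings one cyclic quotient at a time, by
automorphisms which are inner modulo the cube of the augmentation ideal of
$\Omega_1(N)$. At the end, $H$ appears as the extension $G$ twisted by units of
a quotient of the group algebra of $N$. The constant term of a logarithmic
derivative then turns these units back into group elements.

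Section 2 treats twisted extensions, and Section 3 applies the result to group
algebras. Several of our tools are classical. The logarithmic derivative is the
Dennis trace on $K_1$, and lifting units to $p$-adic group rings is standard in
the work of Oliver \cite{Ol}. Cancellation by counting homomorphisms is due to
Lov\'asz \cite{Lo}. Our comparison of gradings combines Richardson's tangent
space argument \cite{Ri} with ideas from the theory of tori in restricted Lie
algebras \cite{Wi,FV}. Tori of derivations as invariants of an algebra are
studied in \cite{BR}.

\section{Twisting abelian extensions}

For a subgroup $X$ of a group, $\Delta(X)$ denotes the augmentation ideal of
$kX$. The radical of the algebra at hand is denoted by $J$ and its augmentation
by $\epsilon$. A homomorphism $\chi$ from $X$ to the additive group of $k$
defines a derivation $t_\chi$ of $kX$ by $t_\chi(x)=\chi(x)x$.

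In this section $k$ is a finite field of characteristic $p$, $W$ is its ring of
Witt vectors, and $Q$ is a finite group. A {\em module} is a finite abelian
$p$-group with an action of $Q$. A {\em pair} $(C,\fa)$ consists of a finite
commutative local $k$-algebra $C$ with residue field $k$, an action of $Q$ on
$C$, and a $Q$-stable ideal $\fa$ with $\fa^2=0$. Morphisms of pairs are
equivariant algebra maps sending ideal into ideal. A module $N$ defines the
pair
$$S(N)=kN/\Delta(\Omega_1(N))^2\,kN,$$
whose ideal is generated by $\Delta(\Omega_1(N))$.

Consider the $W$-linear derivation
$\partial: WN\to WN\otimes_{\Z}N$ given by $\partial a=a\otimes a$ for
$a\in N$. Let $\tau$ denote the coefficient of the identity element in a group
ring, and set
$$\rho(u)=(\tau\otimes id)(u^{-1}\partial u)\in W\otimes_\Z N,
\qquad u\in(WN)^\times .$$
Then $\rho$ is an equivariant homomorphism, and $\rho(a)=1\otimes a$ for
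$a\in N$.

\begin{lem}
\label{lem:rho}
$\rho$ factors through $S(N)^\times$.
\end{lem}

\begin{proof}
Put $E=\Omega_1(N)$. The kernel of $WN\to S(N)$ is generated by $p$ and the
elements $c=(w-1)(w'-1)$ with $w,w'\in E$. Hence the kernel of the surjection
$(WN)^\times\to S(N)^\times$ is generated by the units $1+y$ with $y=px$ or
$y=cx$, where $x\in WN$. We have
$$(1+y)^{-1}\partial y=\sum_{j\geq1}(-1)^{j-1}y^{j-1}\partial y,$$
and the sum is finite because $y$ is nilpotent modulo $p$. Since
$(\tau\otimes id)\circ\partial=0$, it is enough to show that each
$y^{j-1}\partial y$ lies in the image of $\partial$.

If $y=px$, it equals $\partial((p^j/j)x^j)$. If $p\nmid j$, it equals
$\partial(y^j/j)$. There remains the case $y=cx$, $j=pm$, where
$$y^{j-1}\partial y=c^jx^{j-1}\partial x+x^jc^{j-1}\partial c .$$
We have $(w-1)^p,(w'-1)^p\in p\Z E$ and
$\partial c=(w'-1)w\otimes w+(w-1)w'\otimes w'$. As $w$ and $w'$ are killed by
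$p$, the second term vanishes. Moreover $c^j\in p^{2m}\Z E$, so $c^j=jpb$ with
$b\in\Z_pE$. Since $p\,\partial b=0$, the first term equals $\partial(pbx^j)$.
\end{proof}

An isomorphism of pairs $\beta:S(N')\to S(N)$ therefore gives an equivariant
$W$-linear map
$$f_\beta:W\otimes N'\to W\otimes N,\qquad f_\beta(1\otimes a)=\rho(\beta a).$$
It need not be invertible, but it is invertible on the part of highest
exponent. This gives the following.

\begin{lem}
\label{lem:summand}
If $S(N')\cong S(N)$ and $N\neq1$, then $N$ and $N'$ have a common non-trivial
direct summand.
\end{lem}

\begin{proof}
Let $\fa$ be the ideal of the pair $S(N)$, so that
$S(N)/\fa=k[N/\Omega_1(N)]$. This quotient determines the exponent of
$N/\Omega_1(N)$, and $N'\neq1$. Hence $N$ and $N'$ have the same exponent
$p^e$. For $e\geq2$, the ideal of $S(N)$ generated by
$\Delta(\Omega_{e-1}(N))$ is $\{x:x^{p^{e-2}}\in\fa\}$, and for $e=1$ it is
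zero. Dividing $J$ by this ideal and by $J^2$, we see that an isomorphism
$\beta$ induces a linear isomorphism
$$\lambda: k\otimes N'/\Omega_{e-1}(N')\longrightarrow
k\otimes N/\Omega_{e-1}(N).$$
Its matrix coefficients are $\epsilon(t_\chi u)$, where $\chi:N\to\Fp$ vanishes
on $\Omega_{e-1}(N)$, and $u\in kN$ represents $\beta a$ for some $a\in N'$.

For such $\chi$ and $u$, put $t=t_\chi$ and $v=u^{-1}t(u)$. The operator $t+v$
on $kN$ is conjugate to $t$, so $(t+v)^p=t+v$. Jacobson's formula
$(t+v)^p=t^p+v^p+t^{p-1}(v)$ gives $v^p=v-t^{p-1}(v)$. Thus $v$ and $v^p$ have
the same coefficients on $\ker\chi$. Let $\tau_j(v)$ be the sum of the
coefficients of $v$ on $\Omega_j(N)$. For $0\leq j<e$ we obtain
$\tau_j(v)=\tau_j(v^p)=\tau_{j+1}(v)^p$. Therefore
$$(id\otimes\chi)\rho(\beta a)=\tau_0(v)=\tau_e(v)^{p^e}
=\epsilon(t_\chi u)^{p^e}.$$
So the map induced by $f_\beta$ on the two quotients above is a Frobenius twist
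of $\lambda$, and is invertible. The same holds for $f_{\beta^{-1}}$, whence
$f_\beta f_{\beta^{-1}}$ is not nilpotent. By Fitting's lemma, $W\otimes N$ and
$W\otimes N'$ have a common non-zero summand. As $\Z_pQ$-modules they are
finite direct sums of copies of $N$ and of $N'$, and the Krull--Schmidt theorem
finishes the proof.
\end{proof}

\begin{pro}
\label{pro:module}
If $S(N')\cong S(N)$, then $N'\cong N$ as modules.
\end{pro}

\begin{proof}
We use induction on $|N|$, the case $N=1$ being clear. By Lemma
\ref{lem:summand} we may write $N=X\times Y$ and $N'=X\times Y'$ with
$X\neq1$. A morphism $S(N)\to(C,\fa)$ is the same as an equivariant
homomorphism $N\to C^\times$ sending $\Omega_1(N)$ into $1+\fa$. The number of
these is finite, positive, and multiplicative in $N$. Hence $S(Y)$ and $S(Y')$
have the same number of morphisms to every pair.

Call a morphism surjective if it is onto for both the algebras and the ideals.
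Sort the morphisms to $(C,\fa)$ by their image pair. By induction on
$|C|+|\fa|$, the numbers of surjective morphisms also agree. There are thus
surjective morphisms in both directions between $S(Y)$ and $S(Y')$, so these
pairs are isomorphic. By induction $Y\cong Y'$.
\end{proof}

An extension of $Q$ by a module $N$ is described by a class $\xi\in H^2(Q,N)$.

\begin{defi}
\label{def:twist}
The extension $(N',\xi')$ is a twist of $(N,\xi)$ if there is an isomorphism of
pairs $\beta:S(N')\to S(N)$ under which $\xi'$ and $\xi$ have the same image in
$H^2(Q,S(N)^\times)$.
\end{defi}

\noindent
{\bf Theorem A}\ \ {\em If $(N',\xi')$ is a twist of $(N,\xi)$, then some
isomorphism of modules $N'\to N$ carries $\xi'$ to $\xi$. In particular the two
extension groups are isomorphic.}

\begin{proof}
Compose $\rho\circ\beta$ with a $\Z_p$-linear map $W\to\Z_p$ sending $1$ to
$1$. This gives a module map $f:N'\to N$ with $f_*\xi'=\xi$. By symmetry there
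is $f':N\to N'$ with $f'_*\xi=\xi'$. For large $m$, write $N=N_1\times N_0$,
where $N_1$ and $N_0$ are the image and the kernel of $(ff')^m$. Decompose
$N'=N_1'\times N_0'$ in the same way using $f'f$.

The class $\xi=(ff')^m_*\xi$ has no component in $N_0$, and likewise $\xi'$ has
none in $N'_0$. The map $f$ restricts to an isomorphism $N'_1\to N_1$ carrying
$\xi'$ to $\xi$. Finally $N'_0\cong N_0$, by Proposition \ref{pro:module} and
the Krull--Schmidt theorem.
\end{proof}

\section{Modular group algebras}

From now on $p\geq5$ and $k=\Fpb$. Let $G$ be a finite $p$-group, $N$ an
abelian normal subgroup, and $E=\Omega_1(N)$. Let $M$ be the subgroup generated
by the reflections of $N$. It is normal, and
$$N\subset C_G(N)\subset M\subset C_G(E).$$
We first show that the derivations which move certain gradings are, up to inner
derivations, sums of derivations with values in ideals of square zero.

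\begin{lem}
\label{lem:der}
Let $P$ be a subgroup of $G$ properly containing $M$. There is a non-zero
homomorphism $\chi:P\to\Fp$, vanishing on $M$, with the following property.
Every eigenvector of $\ad t_\chi$ in $\Der(kP)$ with non-zero eigenvalue is a
sum of an inner derivation and of derivations with values in ideals
$(w-1)^{p-2}kP$, where $1\neq w\in E\cap Z(P)$.
\end{lem}

\begin{proof}
If $E$ is central in $P$, take any non-zero $\chi$ vanishing on $M$. Otherwise
choose $n_0\in E$ representing a non-trivial $P$-fixed element of
$E/(E\cap Z(P))$. Then $x\mapsto[n_0,x]$ is a non-trivial homomorphism
$P\to E\cap Z(P)$ which kills $M$. Take for $\chi$ a non-zero linear functional
of it.

The formula $D(x)=d(x)x$ identifies derivations $D$ of $kP$ with $1$-cocycles
$d:P\to kP$ for the conjugation action. Inner derivations correspond to
coboundaries. Let $V_g$ be the span of the conjugacy class of $g$ in $P$. If
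$d$ takes values in $V_g$, then $[t_\chi,D]=\chi(g)D$. By Shapiro's lemma,
$H^1(P,V_g)=\Hom(C,k)$, where $C=C_P(g)$. So it suffices to treat one $g$ with
$\chi(g)\neq0$ and one $\psi\in\Hom(C,\Fp)$.

We claim that there is $n\in N$ such that
\begin{equation}
\label{eq:n}
w=[n,g]\in E\cap Z(P),\qquad w\neq1,\qquad\psi(n^p)=0 .
\end{equation}
Note that $n^p\in C$ whenever $[n,g]\in E$. If $E$ is not central in $P$, take
$n=n_0$. If $E$ is central, then $g$ centralizes $E$ and $g\notin M$, so
$[N,g]$ is non-cyclic. Hence $C_N(g)$ has index at least $p^2$ in the group
$\{n\in N:[n,g]\in E\}$. The kernel of $n\mapsto\psi(n^p)$ has index at most
$p$ in that group, which proves the claim.

Since $ngn^{-1}=wg$ with $w$ central, $C$ is normal of index $p$ in
$C^+=C\langle n\rangle$. Let $V=k\langle w\rangle g$ be the span of the
$C^+$-conjugates of $g$. The group $C$ acts trivially on $V$. For $c\in C$ set
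$$d(c)=\sum_{i\in\Fp}\psi(n^{-i}cn^i)\,w^ig .$$
This is a homomorphism $C\to V$ which commutes with conjugation by $n$, and it
kills $n^p$ by (\ref{eq:n}). Therefore $d(cn^j)=d(c)$ defines a cocycle
$C^+\to V$. Under Shapiro's isomorphism $H^1(C^+,V)=\Hom(C,k)$, its class is
$\psi$.

As $N$ is abelian and normal, $n^{-i}cn^i=[n,c]^{-i}c$. So $\psi(n^{-i}cn^i)$
is an affine function of $i$. It follows that $d(c)$ is killed by $(w-1)^2$,
that is, $d(c)\in(w-1)^{p-2}V$. Now induce from $C^+$ to $P$. Since $w$ is
central, naturality of Shapiro's isomorphism shows that the class $\psi$ comes
from $H^1(P,(w-1)^{p-2}V_g)$.
\end{proof}

By a {\em group basis} of $kP$ we mean a subgroup of units which is a
$k$-basis. Its elements have $p$-power order, hence augmentation $1$.

\begin{pro}
\label{pro:grading}
Let $P$ and $\chi$ be as in Lemma \ref{lem:der}, let $\fd=\Delta(E)^3kP$, and
let $P'$ be any group basis of $kP$. There are a non-zero homomorphism
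$\chi':P'\to\Fp$ and an automorphism $\alpha$ of $kP$, congruent modulo $\fd$
to an inner automorphism, such that $\alpha\,t_{\chi'}\,\alpha^{-1}=t_\chi$.
\end{pro}

\begin{proof}
Put $t=t_\chi$ and $L=\Der(kP)$. Let $U$ be the group of automorphisms
congruent modulo $\fd$ to an inner one. It is the product of the group of inner
automorphisms and a closed subgroup normalized by it, so it is closed. We
regard it as a reduced algebraic group. Its Lie algebra $\fu$ is a restricted
subalgebra of $L$. Elements of $U$ are congruent to the identity modulo $J^2$.
Hence elements of $\fu$ take values in $J^2$, and are nilpotent.

Because $p\geq5$, each ideal $(w-1)^{p-2}kP$ in Lemma \ref{lem:der} has square
zero and lies in $\fd$. If a derivation $D$ takes values in such an ideal, then
$id+sD\in U$ for all $s\in k$, so $D\in\fu$. Inner derivations also lie in
$\fu$. Hence $[t,L]\subset\fu$. Let $\fn\subset\fu$ be the restricted
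subalgebra generated by $[t,L]$. Since $L=\ker(\ad t)\oplus[t,L]$ and the first
summand normalizes the second, $\fn$ is a restricted ideal of $L$. The image of
$t$ in $L/\fn$ is central.

Let $\chi':P'\to k$ be the restriction of $\epsilon\circ t$, and put
$t'=t_{\chi'}$. We show that $t-t'\in\fn$. The derivations $t_\psi$ with
$\psi\in\Hom(P',k)$ form a torus, whose weight spaces in $kP$ are spanned by
the cosets of the Frattini subgroup $\Phi(P')$. Let $\delta$ be the component
of weight zero of $t-t'$. The other components lie in $\fn$, because $t$ is
central modulo $\fn$. Since $\epsilon$ annihilates the values of $t-t'$ and of
all elements of $\fn$, we get $\epsilon\circ\delta=0$. Thus
$$\delta(x)\in\Delta(\Phi(P'))\,x\subset J^2\qquad\mbox{for all }x\in P',$$
and $\delta$ is nilpotent. Choose $r$ with $\delta^{p^r}=0$ and
$(t')^{p^r}=t'$, which is possible as $k=\Fpb$. Modulo $\fn$ we then have
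$t-t'\equiv(t-t')^{p^r}\equiv0$. It follows that $(t')^p-t'\in\fn$. Applying
$\epsilon$, we see that $\chi'$ takes values in $\Fp$. It is non-zero because
$\epsilon\circ t\neq0$.

Let $T=\{y\in L:y^p=y\}$ and $Y=T\cap(t+\fn)$, so that $t,t'\in Y$. For
$x\in t+\fn$, the element $x^p-x$ lies in $\fn$ and is nilpotent. So for large
$r$ the polynomial map $x\mapsto x^{p^r}$ sends the affine space $t+\fn$ onto
$Y$. Hence $Y$ is irreducible.

Let $y\in Y$. The differential of $x\mapsto x^p$ at $y$ is $(\ad y)^{p-1}$, so
the tangent space of $T$ at $y$ is contained in $[y,L]$. As $\ad y$ is
semisimple and $[y,L]\subset\fn$, we have
$$[y,L]=[y,[y,L]]\subset[y,\fu].$$
The right hand side is tangent to the orbit $U\cdot y\subset T$. Therefore $T$
is smooth at $y$, and the orbit contains a neighbourhood of $y$ in $T$. The
orbits of $U$ thus cut $Y$ into disjoint open sets. Since $Y$ is irreducible,
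$t$ and $t'$ lie in one orbit.
\end{proof}

Put $A=kG$ and $I=\Delta(E)A$, and grade $A=\bigoplus_{q\in Q}A_q$ by $Q=G/M$.
The powers of $I$ are graded two-sided ideals, and
$I^j\cap kP=\Delta(E)^jkP$ for every subgroup $P\supset E$.

\medskip\noindent
{\bf Theorem B}\ \ {\em Let $H$ be a group basis of $A$. After conjugating $H$
by a unit, there are a normal subgroup $M'$ of $H$, an algebra isomorphism
$\beta:kM'\to kM$, and a surjective homomorphism $\pi:H\to Q$ with kernel $M'$,
such that
\begin{equation}
\label{eq:B}
\beta(x)\equiv x\pmod{I^3}\quad(x\in kM'),\qquad\quad
h\in A_{\pi(h)}+I^2\quad(h\in H).
\end{equation}}

\begin{proof}
Suppose that we have subgroups $M\subset P\subset G$ and $P'\subset H$, and an
isomorphism $\beta:kP'\to kP$ congruent to the inclusion modulo $I^3$. This
holds for $P=G$, $P'=H$ and $\beta=id$. If $P\neq M$, apply Proposition
\ref{pro:grading} to the group basis $\beta(P')$. Comparing the kernels of the
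two derivations, we find that $\alpha\beta$ maps the algebra of a subgroup of
index $p$ of $P'$ onto $k[\ker\chi]$. Moreover
$\alpha\beta(x)\equiv uxu^{-1}$ modulo $I^3$ for some unit $u$. Replacing $H$
by $uHu^{-1}$, we are in the same situation with $\ker\chi$ in place of $P$.
After finitely many steps $P=M$. This gives $M'$ and $\beta$.

Let $K=\Delta(M)A$. The right ideal $\Delta(M')A$ satisfies
$\Delta(M')A+I^3=K$, and $I^3\subset KJ$. By Nakayama's lemma it equals $K$.
Hence $M'=H\cap(1+K)$ is normal in $H$.

Let $h\in H$ have homogeneous components $h_q$, and define an automorphism of
$kM$ by $\sigma(x)=\beta(h\beta^{-1}(x)h^{-1})$. Then $hx\equiv\sigma(x)h$
modulo $I^3$, and so
$$h_qx\equiv\sigma(x)h_q\pmod{I^3}\qquad(x\in kM,\ q\in Q).$$
Some component $h_{q_0}$ is a unit, since $A$ is local. For $q\neq q_0$, the
element $y=h_{q_0}^{-1}h_q$ is supported outside $M$ and commutes with $N$
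modulo $I^3$.

Write $y=\sum_g y_gg$ with $y_g\in kN$, where $g$ runs over representatives of
the cosets of $N$ outside $M$. No such $g$ centralizes $N$, so $[N,g]$ contains
an element $w=[n,g]$ of order $p$. Conjugating $y$ by $n$ gives
$(w-1)y_g\in\Delta(E)^3kN$. Now $kN$ is free over
$kE=k[x_1,\dots,x_s]/(x_1^p,\dots,x_s^p)$, where we may take $x_1=w-1$.
Multiplication by $x_1$ is injective in degrees $0$ and $1$, so
$y_g\in\Delta(E)^2kN$. Thus $h\in A_{q_0}+I^2$.

The image of $h$ in $A/K=kQ$ is therefore $q_0$. So $\pi(h)=q_0$ is a
homomorphism with kernel $M'$. It is onto because $|H|=|G|$ and $|M'|=|M|$.
\end{proof}

Combining Theorems A and B, we obtain the main result.

\medskip\noindent
{\bf Theorem C}\ \ {\em Let $p\geq5$. Let $G$ be a finite $p$-group with an
abelian normal subgroup $N$ such that $[N,g]$ is non-cyclic for every
$g\in C_G(\Omega_1(N))\setminus N$. If $F$ is a field of characteristic $p$ and
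$H$ is a group with $FG\cong FH$, then $G\cong H$.}

\begin{proof}
The existence of an algebra isomorphism is expressed by polynomial equations
over $\Fp$. By the Nullstellensatz, $kG\cong kH$. We regard $H$ as a group
basis of $A$ and apply Theorem B, where now $M=N$. The group $N'=M'$ is
abelian, since $kN'\cong kN$. Both $G$ and $H$ are thus extensions of $Q$ by a
module.

We have $\Delta(\Omega_1(N))kN=\{x\in kN:x^p=0\}$, and similarly for $N'$. So
$\beta$ induces an isomorphism $S(N')\to S(N)$ preserving the distinguished
ideals. For $q\in Q$, choose representatives $s_q\in G$ and $s'_q\in H$. By
(\ref{eq:B}) there are units $u_q\in kN$ with $s'_q\equiv u_qs_q$ modulo $I^2$.
Since $kN$ is commutative,
$$\beta(s'_q\,x\,{s'_q}^{-1})\equiv s_q\,\beta(x)\,s_q^{-1}\pmod{I^2}
\qquad(x\in kN').$$
Hence $S(N')\to S(N)$ is equivariant. If $c$ and $c'$ are the factor sets of
the two systems of representatives, then in $S(N)$ we have
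$$\beta(c'(q,r))=u_q\cdot q(u_r)\cdot u_{qr}^{-1}\cdot c(q,r).$$
The map $\beta$ and the units $u_q$ are defined over a finite subfield of $k$.
Over that field $H$ is a twist of $G$, and Theorem A gives $G\cong H$.
\end{proof}

\noindent
{\bf Example 3.1} The hypothesis of Theorem C holds if $G$ has an elementary
abelian normal subgroup with abelian centralizer: take this centralizer for
$N$. For $p\geq5$ this settles (\ref{eq:mip}) for the following groups.
\begin{enumerate}
\item Groups of exponent $p$, since a maximal abelian normal subgroup of a
finite $p$-group is its own centralizer.
\item Wreath products $X\wr Q$, where $X\neq1$ is any abelian $p$-group and $Q$
is any $p$-group of permutations, all groups being finite. These include the
Sylow $p$-subgroups of the symmetric groups, and of $GL_n(q)$ for $p\nmid q$
\cite{We}.
\item The unitriangular groups over finite fields of characteristic $p$, where
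one uses the subgroup formed by the first row.
\end{enumerate}

\noindent
{\bf Example 3.2} Let $p\geq 5$, $n\geq2$ and $p\nmid n$. Let $\Gamma_i$ be the
congruence subgroup of level $p^i$ in $SL_n(\Z/p^{2r})$, let $G$ be any
$p$-subgroup containing $\Gamma_r$, and take $N=\Gamma_r$. An element
$g\in G\setminus N$ centralizing $\Omega_1(N)\cong\mathfrak{sl}_n(\Fp)$ has the
form $1+p^ix$, with $1\leq i<r$ and $x$ non-scalar modulo $p$. Then $[N,g]$
contains
$$[\Gamma_{2r-1-i},g]=1+p^{2r-1}[\mathfrak{sl}_n(\Fp),x],$$
which has rank at least $2$. So $G$ is determined by $FG$.

\medskip\noindent
{\bf Remark} Some groups admit no $N$ as in Theorem C. An example is the group
of order $p^5$ generated by two elements of order $p^2$ whose commutator is
central of order $p$. Its derived subgroup is cyclic and its elements of order
$p$ are central, so every element is a reflection. For a reflection $g$,
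Equation (\ref{eq:n}) may have no solution, and the descent in Theorem B stops
at $M$. A complete solution for $p\geq5$ along these lines would need an
analogue of Theorem A for the non-abelian kernel $M$, which we have not proved.

\end{document}
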